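\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Sd}{{\mathbb S}^d}
\newcommand{\Se}{{\mathbb S}_e^+}
\newcommand{\D}{{\rm d}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\convs}{{\rm conv}_s}

\title{Random polytopes in a halfsphere and the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P_n$ be the spherical convex hull of $n$ independent uniform points in a $d$-dimensional halfsphere. B\'ar\'any, Hug, Reitzner and Schneider determined the asymptotics of the expected volume missed by $P_n$ and showed that the expected numbers of vertices and facets have finite limits. We give a short proof, with the same constants and with smaller error terms for volume and vertex number. One application of the divergence theorem replaces their decomposition of the missed region and all the estimates that go with it. Their other expectation results follow quickly, and the same method evaluates the limiting vertex number.
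\end{abstract}

\section{Introduction}\label{sec1}

The study of convex hulls of many random points goes back to R\'enyi and Sulanke \cite{RS63}. For uniform points in a Euclidean convex body, the expected number of vertices tends to infinity with the sample size. B\'ar\'any, Hug, Reitzner and Schneider \cite{BHRS} discovered that a halfsphere behaves differently. The expected facet number of the spherical convex hull $P_n$ of $n$ uniform points has a finite limit \cite[Thm.~3.1]{BHRS}. So has the expected vertex number, and the expected missed volume is a specified constant times $n^{-1}$, up to $O(n^{-2})$ \cite[Thm.~7.1]{BHRS}.

The second of these theorems is the hard one, and it is our main concern. In its original proof, the missed region is cut along meridians into pieces lying below the facets. An exponential estimate ensures that $P_n$ contains a cap around the pole. The volume of each piece is then expanded in the tilt of its facet, and Lipschitz and Jacobian estimates compare the facet with its projection to the equator. Two other approaches appeared later, both covering all face numbers. Kabluchko, Marynych, Temesvari and Th\"ale \cite{KMTT} use weak convergence to the convex hull of a Poisson process, together with moment bounds; this gives the limits without a rate. Kabluchko \cite{Kab20}, \cite{Kab21} obtains exact formulas for every $n$, building on the theory of beta$'$ polytopes and their angle sums developed in \cite{KTZ}.

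The proof given here rests on one observation. If $h$ is the height above the equatorial hyperplane, then the vector field $h\,{\rm grad}\,h$ vanishes on the equator and has divergence $1-(d+1)h^2$. The missed volume is therefore almost equal to the flux of this field through the facets of $P_n$. The flux through a facet depends on its tilt $\alpha$ only through the factor $\sin\alpha\cos\alpha$, so nothing has to be projected. The error is $O(\sum\alpha^3)$ for every polytope, so no event has to be excluded. Both terms are sums over facets, and their expectations reduce to beta integrals.

The tools are classical. The reduction of a facet sum to $d$ points is that of \cite{RS63}, the use of random signs goes back to Wendel \cite{Wen62}, and, as in \cite{BHRS}, we use the Blaschke--Petkantschin formula and Efron's identity \cite{Efr65}. We include their short proofs. For $d=2$, our divergence identity is a case of Arvo's recurrence for axial moments of spherical polygons \cite{Arv95}. What seems to be new is its use for the missed volume, together with the bound for the remainder.

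Sections \ref{sec2}--\ref{sec4} contain the complete proof of both theorems. The later sections are supplements: Sections \ref{sec5} and \ref{sec6} recover the remaining expectation results of \cite{BHRS}, and Section \ref{sec7} evaluates the constant.

\section{Preliminaries}\label{sec2}

Let $\Sd$, $d\ge2$, be the unit sphere of ${\mathbb R}^{d+1}$, with geodesic distance $d_s$ and spherical Lebesgue measure $\sigma$. We write $\sigma_{d-1}$ for $(d-1)$-dimensional measure, $\omega_{d+1}:=\sigma(\Sd)$, and $\kappa_d=\omega_d/d$ for the volume of the $d$-dimensional unit ball. Fix $e\in\Sd$ and put
$$ h(x):=\langle x,e\rangle,\qquad \Se:=\{x\in\Sd: h(x)\ge0\}. $$
Throughout, $X_1,\dots,X_n$, $n\ge d+1$, are independent with the uniform distribution $\mu$ on $\Se$, and
$$ P_n:=\convs\{X_1,\dots,X_n\}=\Sd\cap{\rm pos}\{X_1,\dots,X_n\}. $$
Almost surely $P_n$ is $d$-dimensional and simplicial. Its number of $k$-faces is $f_k(P_n)$.

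For $v\in\Sd$ let $\alpha(v):=d_s(v,e)$, and define the wedge $W(v):=\{x\in\Se:\langle x,v\rangle<0\}$. Then
\begin{equation}\label{wedge}
\mu(W(v))=\frac{\alpha(v)}{\pi}\qquad\text{and}\qquad 0\le h\le\alpha(v)\ \text{ on } W(v).
\end{equation}
Indeed, $W(v)$ has dihedral angle $\alpha(v)$, and each of its points satisfies $h(x)\le\pi/2-d_s(x,e)\le d_s(x,v)-d_s(x,e)\le\alpha(v)$.

A facet $F$ of a $d$-dimensional spherical polytope has an inner unit normal $v_F\in\Sd$, and we call $\alpha_F:=\alpha(v_F)$ its {\em tilt}. The symbol $\sum_F$ denotes summation over all facets, of $P_n$ unless another polytope is named.

Our expectations will be expressed through
$$ M_n[g]:=\frac{d}{\pi^d}\binom nd\int_0^\pi g(\alpha)\left(1-\frac\alpha\pi\right)^{n-d}\sin^{d-1}\alpha\,\D\alpha. $$
For integers $k\ge0$, Euler's beta integral gives
\begin{equation}\label{beta}
b_k(n):=\frac{d}{\pi^d}\binom nd\int_0^\pi\left(1-\frac\alpha\pi\right)^{n-d}\alpha^{d-1+k}\,\D\alpha
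=\pi^k\,\frac{d(d+1)\cdots(d+k-1)}{(n+1)\cdots(n+k)},
\end{equation}
with $b_0(n)=1$. Hence, if $g(\alpha)(\sin\alpha/\alpha)^{d-1}=a\alpha^k+O(\alpha^{k+2})$ uniformly on $(0,\pi)$, then
\begin{equation}\label{rule}
M_n[g]=a\,b_k(n)+O(n^{-k-2}).
\end{equation}
In particular,
\begin{equation}\label{three}
M_n[1]=1+O(n^{-2}),\quad M_n[\sin\alpha\cos\alpha]=\frac{\pi d}{n+1}+O(n^{-3}),\quad M_n[\alpha^3]=O(n^{-3}).
\end{equation}
Finally, we put
$$ L:=\frac{2\pi^d\omega_d}{d\,\omega_{d+1}}=2^{-d}d!\,\kappa_d^2. $$
The two expressions agree because $d!\,\kappa_d\,\omega_{d+1}=2(2\pi)^d$, by the duplication formula.

\section{Facet Number}\label{sec3}

We begin with the distribution of the tilts. Its total mass is the expected facet number, so the following theorem contains \cite[Thm.~3.1]{BHRS}.

\begin{Theorem}\label{Tfacet}
For every bounded measurable function $g$ on $[0,\pi]$,
\begin{equation}\label{tilt}
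\E\sum_F g(\alpha_F)=L\,M_n[g].
\end{equation}
In particular,
\begin{equation}\label{facets}
\E f_{d-1}(P_n)=\frac{2\omega_d}{\omega_{d+1}}\binom nd\int_0^\pi\left(1-\frac\alpha\pi\right)^{n-d}\sin^{d-1}\alpha\,\D\alpha
=2^{-d}d!\,\kappa_d^2+O(n^{-2}).
\end{equation}
\end{Theorem}

In polar form, the argument counts the vertices of the cell containing $e$ in a tessellation by random great subspheres; see \cite{HS16} and \cite{KT21} for this model.

\begin{proof}
Let $v$ be one of the two unit vectors orthogonal to $X_1,\dots,X_d$, chosen by a fair coin. The simplex $\convs\{X_1,\dots,X_d\}$ is a facet with inner normal $v$ exactly when the other $n-d$ points avoid $W(v)$. By (\ref{wedge}) and exchangeability, for bounded measurable $\eta$,
\begin{equation}\label{reduce}
\E\sum_F\eta(v_F,F)=2\binom nd\,\E\left[\left(1-\frac{\alpha(v)}\pi\right)^{n-d}\eta\bigl(v,\convs\{X_1,\dots,X_d\}\bigr)\right].
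\end{equation}
Multiplying $X_1,\dots,X_d$ by independent fair signs makes them independent and uniform on $\Sd$, without changing their span. Hence $v$ is uniform on $\Sd$, and $\alpha(v)$ has density $(\omega_d/\omega_{d+1})\sin^{d-1}\alpha$. This proves (\ref{tilt}). For (\ref{facets}), take $g=1$ and use (\ref{three}).
\end{proof}

\section{Volume and Vertex Number}\label{sec4}

Fix a unit vector $\bar e\perp e$ and the $(d-1)$-dimensional halfsphere $H:=\{x\in\Sd\cap e^\perp:\langle x,\bar e\rangle\ge0\}$. For $u=(u_1,\dots,u_d)$, let $\nabla_d(u):=\det(\langle u_i,u_j\rangle)^{1/2}$. The constant of \cite{BHRS} is
$$ C(d):=\int_{H^d}\nabla_d(u)\int_{\convs\{u_1,\dots,u_d\}}\langle x,\bar e\rangle\,\sigma_{d-1}(\D x)\,\sigma_{d-1}^d(\D u). $$

\begin{Theorem}\label{Tmain}
As $n\to\infty$,
\begin{align}
\E\sigma(\Se\setminus P_n)&=C(d)\,\pi^{d+1}\left(\frac2{\omega_{d+1}}\right)^{d}\frac{\omega_d}{n+1}+O(n^{-3}),\label{vol}\\
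\E f_0(P_n)&=C(d)\,\pi^{d+1}\left(\frac2{\omega_{d+1}}\right)^{d+1}\omega_d+O(n^{-2}).\label{vert}
\end{align}
\end{Theorem}

Since $(n+1)^{-1}=n^{-1}+O(n^{-2})$, this contains \cite[Thm.~7.1]{BHRS}. The key step is deterministic. Note that the polytope in the following lemma need not contain $e$.

\begin{Lemma}\label{Ldiv}
Every $d$-dimensional spherical polytope $P\subset\Se$ satisfies
$$ 0\le\sigma(\Se\setminus P)-\sum_F\cos\alpha_F\int_F h\,\D\sigma_{d-1}\le\frac{(d+1)\omega_{d+1}}{2\pi}\sum_F\alpha_F^3. $$
\end{Lemma}

\begin{proof}
On the sphere, ${\rm grad}\,h(x)=e-h(x)x$ and $\Delta h=-d\cdot h$. Therefore
$$ {\rm div}(h\,{\rm grad}\,h)=\|{\rm grad}\,h\|^2+h\Delta h=1-(d+1)h^2. $$
The field $h\,{\rm grad}\,h$ vanishes on the boundary of $\Se$, and on a facet $F$ we have $\langle{\rm grad}\,h,v_F\rangle=\langle e,v_F\rangle=\cos\alpha_F$. Applying the divergence theorem to $\Se$ and to $P$ and subtracting, we get
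$$ \sigma(\Se\setminus P)-\sum_F\cos\alpha_F\int_F h\,\D\sigma_{d-1}=(d+1)\int_{\Se\setminus P}h^2\,\D\sigma. $$
The wedges $W(v_F)$ cover $\Se\setminus P$. By (\ref{wedge}), the integral of $h^2$ over $W(v_F)$ is at most $\omega_{d+1}\alpha_F^3/(2\pi)$.
\end{proof}

To take expectations, we use that the shape of a facet is independent of its tilt. This is a form of the linear Blaschke--Petkantschin formula (compare \cite[Thm.~7.2.1]{SW08}), which we prove by the usual coarea argument.

\begin{Lemma}\label{LBP}
Let $v$ be the random normal in {\rm(\ref{reduce})}. Given $v$, the tuple $(X_1,\dots,X_d)$ has density $(2/\omega_{d+1})^{d-1}\nabla_d$ with respect to $\sigma_{d-1}^d$ on $(v^\perp\cap\Se)^d$.
\end{Lemma}

\begin{proof}
Let $f(w,u)$ be continuous on $\Sd\times(\Sd)^d$, with compact support in $\{\nabla_d(u)>0\}$. Integrate $(2\eps)^{-d}f(w,u)\nabla_d(u)$ over the set where $|\langle u_i,w\rangle|\le\eps$ for all $i$, and let $\eps\to0$. For fixed $u$, the map $w\mapsto(\langle u_i,w\rangle)_{i\le d}$ from $\Sd$ to ${\mathbb R}^d$ has two zeros, with Jacobian $\nabla_d(u)$ at both. For fixed $w$, each $u_i$ ranges over a belt of width $2\arcsin\eps$ around $w^\perp\cap\Sd$. In both cases the inner integral converges uniformly, so the two orders of integration give
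$$ \int_{(\Sd)^d}\sum_{w\perp u_1,\dots,u_d}f(w,u)\,\sigma^d(\D u)
=\int_{\Sd}\int_{(w^\perp\cap\,\Sd)^d}f(w,u)\nabla_d(u)\,\sigma_{d-1}^d(\D u)\,\sigma(\D w). $$
Neither side gives mass to $\{\nabla_d=0\}$, so this is an equality of measures. Restrict it to $u\in(\Se)^d$ and multiply by $\frac12(2/\omega_{d+1})^d$. The left side becomes the law of $(v,X_1,\dots,X_d)$. Since $v$ has law $\sigma/\omega_{d+1}$, the right side exhibits the stated density.
\end{proof}

Let $U$ be the random simplex in $H$ whose vertices have joint density $(2/\omega_{d+1})^{d-1}\nabla_d$, and put
$$ m_0:=\E\sigma_{d-1}(U),\qquad m_1:=\E\int_U\langle x,\bar e\rangle\,\sigma_{d-1}(\D x)=\left(\frac2{\omega_{d+1}}\right)^{d-1}C(d). $$
For $v\ne\pm e$ and $\alpha=\alpha(v)$, write $e=(\cos\alpha)v+(\sin\alpha)\bar v$ with a unit vector $\bar v\perp v$. On $v^\perp$ we have $h(x)=\langle x,\bar v\rangle\sin\alpha$. A linear isometry from $v^\perp$ to $e^\perp$ taking $\bar v$ to $\bar e$ thus maps $v^\perp\cap\Se$ onto $H$, and it preserves $\nabla_d$ and $\sigma_{d-1}$. Hence (\ref{reduce}) and Lemma \ref{LBP} give
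\begin{equation}\label{shape}
\E\sum_F g(\alpha_F)\int_F\phi(h)\,\D\sigma_{d-1}
=L\,M_n\left[g(\alpha)\,\E\int_U\phi\bigl(\langle x,\bar e\rangle\sin\alpha\bigr)\,\sigma_{d-1}(\D x)\right]
\end{equation}
for all measurable $g$ and $\phi\ge0$ for which the summands are bounded.

\begin{proof}[Proof of Theorem \ref{Tmain}]
Take expectations in Lemma \ref{Ldiv}. By (\ref{shape}), (\ref{tilt}) and (\ref{three}),
$$ \E\sigma(\Se\setminus P_n)=L\,m_1M_n[\sin\alpha\cos\alpha]+O\bigl(M_n[\alpha^3]\bigr)=\frac{\pi d\,L\,m_1}{n+1}+O(n^{-3}). $$
Inserting the values of $L$ and $m_1$ gives (\ref{vol}). Almost surely, $X_n$ is a vertex of $P_n$ if and only if $X_n\notin P_{n-1}$. Therefore
$$ \E f_0(P_n)=n\,\Pb(X_n\notin P_{n-1})=\frac{2n}{\omega_{d+1}}\,\E\sigma(\Se\setminus P_{n-1}), $$
which is Efron's identity, and (\ref{vert}) follows from (\ref{vol}).
\end{proof}

\section{Surface Area and Spherical Mean Width}\label{sec5}

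The surface area of a spherical polytope $P$ is $S(P):=\sum_F\sigma_{d-1}(F)$. Its spherical mean width $U_1(P)$ is half the probability that $w^\perp$ meets $P$, for $w$ uniform on $\Sd$. The next theorem corresponds to \cite[Thms.~5.1 and 6.1]{BHRS}.

\begin{Theorem}\label{Tsurf}
We have
\begin{align}
\E S(P_n)&=\omega_dM_n[1]=\omega_d\left(1-\binom{d+1}3\frac{\pi^2}{(n+1)(n+2)}+O(n^{-4})\right),\label{surf}\\
\frac12-\E U_1(P_n)&=\frac{\omega_d}{\omega_{d+1}}\int_0^\pi\left(1-\frac\alpha\pi\right)^n\sin^{d-1}\alpha\,\D\alpha\nonumber\\
&=\frac{\omega_d}{\omega_{d+1}}\,\frac{(d-1)!\,\pi^d}{(n+1)\cdots(n+d)}+O(n^{-d-2}).\label{width}
\end{align}
\end{Theorem}

If the denominator in (\ref{width}) is replaced by $n^d$, the error has order $n^{-d-1}$; the error term printed in the arXiv version of \cite[Thm.~6.1]{BHRS} should be read accordingly.

\begin{proof}
The divergence theorem for ${\rm grad}\,h$, applied as in Lemma \ref{Ldiv}, yields
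$$ \omega_d-\sum_F\cos\alpha_F\,\sigma_{d-1}(F)=d\int_{\Se\setminus P_n}h\,\D\sigma. $$
The expectation of the right side tends to $0$, by (\ref{vol}). That of the left side is $\omega_d-Lm_0M_n[\cos\alpha]$, by (\ref{shape}), and $M_n[\cos\alpha]\to1$. Thus
\begin{equation}\label{m0}
L\,m_0=\omega_d.
\end{equation}
Now (\ref{shape}) with $g=\phi=1$ gives $\E S(P_n)=\omega_dM_n[1]$. The expansion follows from (\ref{beta}) and $(\sin\alpha/\alpha)^{d-1}=1-(d-1)\alpha^2/6+O(\alpha^4)$.

For the mean width we argue as in \cite{BHRS}. Almost surely, $w^\perp$ misses $P_n$ exactly when the sample avoids one of the complementary wedges $W(w)$, $W(-w)$. Hence $\frac12-\E U_1(P_n)=\E(1-\alpha(w)/\pi)^n$, which is the stated integral. Its expansion is the relation $M_{n+d}[1]=1+O(n^{-2})$.
\end{proof}

\section{Hausdorff Distance}\label{sec6}

The tilts also control the Hausdorff distance $\delta_n:=\max_{x\in\Se}\min_{y\in P_n}d_s(x,y)$ between $P_n$ and $\Se$.

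\begin{Theorem}\label{Thaus}
There are $c_1,c_2>0$, depending only on $d$, with $c_1/n\le\E\delta_n\le c_2/n$.
\end{Theorem}

\begin{proof}
Let $\alpha^*:=\max_F\alpha_F$. If $\alpha^*<\pi/2$, the cap of radius $\pi/2-\alpha^*$ around $e$ meets no wedge $W(v_F)$. It therefore lies in $P_n$, and $\delta_n\le\alpha^*$. Otherwise $\delta_n\le\pi\le2\alpha^*$. By (\ref{tilt}) and (\ref{rule}), $\E\delta_n\le2L\,M_n[\alpha]=O(n^{-1})$.

For $0<t<\pi/2$, put $w:=(\cos t)e-(\sin t)\bar e$, so that $d_s(\bar e,w)=\pi/2+t$. If the sample avoids $W(w)$, then $\bar e$ has distance at least $t$ from $P_n$. Hence
$$ \E\delta_n\ge\int_0^{\pi/2}\left(1-\frac t\pi\right)^n\D t\ge\frac{\pi}{2(n+1)}, $$
which is the lower bound.
\end{proof}

\section{Evaluation of the Constant}\label{sec7}

In \cite{BHRS}, the constant $C(d)$ was left unevaluated for $d\ge4$. Kabluchko \cite{Kab20} determined it from his formula for the expected $f$-vector, and in \cite{Kab21} he found the representation
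$$ \lim_{n\to\infty}\E f_0(P_n)=d\int_{-\infty}^\infty\frac{(\pi/2+{\rm i}x)^{d-1}}{\cosh^{d+1}x}\,\D x. $$
One more vector field gives a real form of this result directly.

\begin{Theorem}\label{Tconst}
We have
$$ \lim_{n\to\infty}\E f_0(P_n)=2d\int_0^\infty\left(\cosh y-\Bigl(\frac{y}{\sinh y}\Bigr)^{d-1}\right)\frac{\D y}{\sinh^2y}. $$
\end{Theorem}

For $d=2$ and $d=3$, the right side takes the known values $\pi^2/2$ and $2+2\pi^2/3$.

\begin{proof}
The function
$$ G(z):=\frac1{m_0}\,\E\int_U\bigl(1-z\langle x,\bar e\rangle^2\bigr)^{-d/2}\,\sigma_{d-1}(\D x) $$
is holomorphic on ${\mathbb C}\setminus[1,\infty)$. We first determine $G$ and then extract $m_1$ from it.

The field $-(1-h^2)^{-d/2}\,{\rm grad}\,h$ has divergence zero on $\Sd\setminus\{\pm e\}$, and its flux out of any cap centred at $e$ is $\omega_d$. Almost surely $e$ is not on the boundary of $P_n$, and then
$$ \sum_F\cos\alpha_F\int_F(1-h^2)^{-d/2}\,\D\sigma_{d-1}=\omega_d\,{\bf 1}\{e\in P_n\}. $$
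On a great subsphere missing $\pm e$, the flux density has constant sign and the total flux is $\pm\omega_d$. Hence the flux through any simplex in such a subsphere is at most $\omega_d$ in absolute value. It follows that the summands are bounded, and so is $g(\alpha):=\cos\alpha\;G(\sin^2\alpha)$, $\alpha\ne\pi/2$. By (\ref{shape}) and (\ref{m0}),
$$ M_n[g]=\Pb(e\in P_n). $$
If $e\notin P_n$, some facet has tilt greater than $\pi/2$. By (\ref{reduce}), this has probability at most $2\binom nd2^{d-n}$. On the other hand, $g_0(\alpha):=(\alpha/\sin\alpha)^{d-1}$ satisfies $M_n[g_0]=b_0(n)=1$. Thus $M_n[g-g_0]$ is exponentially small.

The function $(g-g_0)(\alpha)\,(\sin\alpha/\alpha)^{d-1}$ is bounded on $(0,\pi)$, and near $0$ it is analytic and even. If it had a first nonzero Taylor term $a\alpha^k$, then $M_n[g-g_0]$ would have the exact order $n^{-k}$, by (\ref{rule}). Hence $g=g_0$ near $0$. Analytic continuation to $\alpha={\rm i}y$ gives
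\begin{equation}\label{G}
G(-\sinh^2y)=\frac1{\cosh y}\Bigl(\frac y{\sinh y}\Bigr)^{d-1},\qquad y>0.
\end{equation}

For $t\ge0$, scaling and integration by parts yield
$$ \int_0^\infty\bigl(1-(1+r^2t^2)^{-d/2}\bigr)\frac{\D r}{r^2}=t\,d\int_0^\infty(1+r^2)^{-d/2-1}\,\D r=\frac{\pi\omega_d}{\omega_{d+1}}\,t. $$
Put $t=\langle x,\bar e\rangle$, integrate over $U$ and take expectations. With the proof of Theorem \ref{Tmain} and (\ref{m0}), we obtain
$$ \lim_{n\to\infty}\E f_0(P_n)=\frac{2\pi d\,L\,m_1}{\omega_{d+1}}=2d\,\frac{\pi\omega_d}{\omega_{d+1}}\,\frac{m_1}{m_0}
=2d\int_0^\infty\bigl(1-G(-r^2)\bigr)\frac{\D r}{r^2}. $$
The substitution $r=\sinh y$ and (\ref{G}) complete the proof.
\end{proof}

\section{Concluding Remarks}\label{sec8}

The sharper error terms in Theorem \ref{Tmain} can also be extracted from the exact formulas of \cite{Kab20}, so our contribution is the proof rather than the estimates. The papers \cite{KMTT}, \cite{Kab20} and \cite{Kab21} go further in that they treat faces of every dimension. It would be interesting to know whether these, too, can be reached by a flux argument. We have not considered the almost sure estimates for the Hausdorff distance in \cite[Sect.~8]{BHRS}.

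\end{document}
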